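\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\em Proof. }}{\hfill$\Box$\medskip}
\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\iy}{\infty}
\newcommand{\pl}{\partial}
\newcommand{\sn}{\sqrt n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf Hankel Determinants by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of Basor, Chen and Widom for
the Hankel determinants of a smoothly perturbed Laguerre weight. The proof
rests on one integration by parts in Heine's integral, and it also supplies an
error estimate and covers every integrable Laguerre weight.
\end{abstract}

\section{Introduction}

The aim of this paper is to find, by elementary means, the behavior for large
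$n$ of the determinant of the Hankel matrix
\[H_n(u)=\left(\int_0^\iy x^{j+k}u(x)\,dx\right)_{j,k=0}^{n-1}\]
when $u=wU$ and $w(x)=x^\nu e^{-x}$. The corresponding problem on a finite
interval goes back to Szeg\H{o} and Hirschman. The half-line problem was solved
by Basor, Chen and Widom \cite{BCW}, where the earlier references can be found.

The result is the following. Let $\nu>-1$, and let $U$ be a complex-valued
function without zeros on $[0,\iy)$ such that $U-1$ is a Schwartz function.
Denote by $\log U$ the continuous logarithm which vanishes at infinity. Then, as
$n\to\iy$,
\begin{multline}\label{main}
\det H_n(wU)=\exp\big\{c_1n^2\log n+c_2n^2+c_3n\log n+c_4n\\
+c_5n^{1/2}+c_6\log n+c_7+O(n^{-1/2})\big\},
\end{multline}
where
\begin{gather*}
c_1=1,\qquad c_2=-\frac32,\qquad c_3=\nu,\qquad c_4=-\nu+\log2\pi,\\
c_5=\frac2\pi\int_0^\iy\log U(s^2)\,ds,\qquad c_6=\frac{\nu^2}2-\frac16,\\
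c_7=d-\frac\nu2\log U(0)+\frac1{2\pi^2}\int_0^\iy\xi\,S(\xi)^2\,d\xi,\\
d=\frac43\log G\Big(\frac12\Big)+\Big(\frac13+\frac\nu2\Big)\log\pi
+\Big(\frac\nu2-\frac1{18}\Big)\log2-\log G(1+\nu).
\end{gather*}
Here $G$ is Barnes' function and
$S(\xi)=\int_0^\iy\cos(\xi s)\log U(s^2)\,ds$. The main theorem of \cite{BCW}
is this formula for $\nu\ge-1/2$, with the error $o(1)$.

The proof in \cite{BCW} compares the Laguerre kernel with the Bessel kernel in
Hilbert-Schmidt norm and in trace. It then appeals to the invertibility theory
of truncated Wiener-Hopf operators and to Basor's limit theorem for Bessel
determinants \cite{B}. None of this is needed here. We write the determinant as
an integral over $n$ positive variables $s_j$ and integrate by parts. This shows
that $m_a=\sum a/(s_j^2+a^2)$ satisfies, on average, an equation of the form
$m_a^2-n=\cdots$. When $\Re a>0$ we have $\Re m_a>0$, so $m_a$ stays away from
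the root $-\sn$. Moreover, the terms on the right are bounded by a multiple of
$\Re m_a$. These two facts give at once a mean square bound for $m_a-\sn$. Since
$\log U(s^2)$ is a superposition of the functions $a/(s^2+a^2)$, the same
equation then yields a first order differential equation for the determinant.
Beyond calculus, we quote only Heine's formula and the standard properties
of~$G$.

The tools come from random matrix theory. Differentiating in a parameter and
using an integration by parts identity, or loop equation, is Johansson's method
\cite{J}. Soshnikov \cite{So} derived identities like our Lemma~\ref{loop} for
Wishart matrices, and complex exponents are treated by the method in
\cite[\S5]{BEYY}. The closest precedent for Lemma~\ref{square} is the work of
Bourgade, Mody and Pain \cite{BMP}, who bound moments of a Stieltjes transform
by combining loop equations which involve its complex conjugate.
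Lemma~\ref{mix} is a variant of the Helffer-Sj\"ostrand formula and of a device
of Shcherbina \cite[Proposition~1]{Sh}, who attributes the idea to \cite{J}.
What we add is the observation that for the present problem the estimate closes
in a few lines, with no prior information about the location of the $s_j$.

Among related results, Charlier and Gharakhloo \cite{CG} use Riemann-Hilbert
analysis for Laguerre-type weights whose perturbation is rescaled to the whole
spectrum. Liu \cite{L} proves a central limit theorem at the hard edge for
centered linear statistics with real, compactly supported test functions.
Formula (\ref{main}) concerns a fixed complex perturbation, and requires in
addition the mean and the exponential moments.

\section{Preliminaries}

We begin by separating the perturbation from the Laguerre weight. Let $E$ denote
the average over $(0,\iy)^n$ with respect to the probability density $\rho$
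proportional to
\[\prod_{j<k}(s_j^2-s_k^2)^2\prod_{j=1}^n s_j^{2\nu+1}e^{-s_j^2}.\]
Let $\mathcal S$ be the space of even, complex-valued Schwartz functions on
$\mathbb R$. For $f\in\mathcal S$ and a bounded function
$\Phi(s_1,\dots,s_n)$ we put
\[D(f)=\sum_{j=1}^nf(s_j)-\frac{2\sn}\pi\int_0^\iy f(s)\,ds,\qquad
\la\Phi\ra_f=E\big(\Phi\,e^{D(f)}\big).\]
Throughout, $F(s)=\log U(s^2)$. The assumptions on $U$ imply that
$F\in\mathcal S$.

\begin{lemma}\label{heine}
We have $\det H_n(wU)=\det H_n(w)\,e^{c_5\sn}\,\la1\ra_F$.
\end{lemma}

\begin{proof}
Heine's formula \cite[\S2.2]{Sz}, obtained by expanding two Vandermonde
determinants, states that
\[\det H_n(u)=\frac1{n!}\int_{(0,\iy)^n}\prod_{j<k}(x_j-x_k)^2
\prod_{j=1}^nu(x_j)\,dx_j.\]
Apply it to $u=wU$ and to $u=w$, substitute $x_j=s_j^2$, and divide.
\end{proof}

The first factor is classical. We use the relations $G(1)=1$ and
$G(1+z)=\Gamma(z)G(z)$, together with Barnes' expansion \cite{Bar}: as
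$z\to+\iy$,
\begin{equation}\label{barnes}
\log G(1+z)=\Big(\frac{z^2}2-\frac1{12}\Big)\log z-\frac34z^2
+\frac z2\log2\pi+\zeta'(-1)+O(z^{-1}),
\end{equation}
where $\zeta'(-1)=\frac23\log G(\frac12)+\frac16\log\pi-\frac1{36}\log2$.

\begin{lemma}\label{free}
As $n\to\iy$,
\[\log\det H_n(w)=c_1n^2\log n+c_2n^2+c_3n\log n+c_4n+c_6\log n+d+O(n^{-1}).\]
\end{lemma}

\begin{proof}
The $j,k$ entry is $\Gamma(j+k+\nu+1)=\Gamma(j+\nu+1)\,p_k(j)$, where $p_k$ is
a monic polynomial of degree $k$. Column operations turn $\det(p_k(j))$ into a
Vandermonde determinant, so
\[\det H_n(w)=\prod_{j=0}^{n-1}j!\,\Gamma(j+\nu+1)
=\frac{G(1+n)\,G(1+n+\nu)}{G(1+\nu)}.\]
By (\ref{barnes}), $\log G(1+n+\nu)$ equals
\[\Big(\frac{(n+\nu)^2}2-\frac1{12}\Big)\log n-\frac34n^2-\nu n
+\frac{n+\nu}2\log2\pi+\zeta'(-1)+O(n^{-1}).\]
Add to this the same expression with $\nu=0$ and subtract $\log G(1+\nu)$.
\end{proof}

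It remains to study $\la1\ra_F$. From now on $a=y+i\tau$ is a point of the
half-plane $y>0$, and
\begin{equation}\label{rv}
\begin{aligned}
r_a(s)&=\frac a{s^2+a^2}=\int_0^\iy e^{-a\xi}\cos(\xi s)\,d\xi,\\
v_a(s)&=\frac s{s^2+a^2}=\int_0^\iy e^{-a\xi}\sin(\xi s)\,d\xi.
\end{aligned}
\end{equation}
In particular $|r_a|,|v_a|\le1/y$. To keep track of the dependence on $a$ we use
the function
\[\kappa(a)=(1+|a|)^4/y^2,\]
which is at least as large as each of $1$, $|a|$, $1/|a|$ and $1/y$. For
$\phi\in\mathcal S$ we write
\[\hat\phi(\xi)=\int_0^\iy\cos(\xi s)\,\phi(s)\,ds,\qquad
\tilde\phi(s)=\frac2\pi\int_0^\iy\sin(\xi s)\,\hat\phi(\xi)\,d\xi.\]
Thus $\hat\phi\in\mathcal S$ and $\hat F=S$. The next lemma builds $\phi$ out of
the functions $r_a$.

\begin{lemma}\label{mix}
For each $\phi\in\mathcal S$ there is a complex measure $\mu$ on the half-plane
$y>0$ such that $\int\kappa^2\,d|\mu|<\iy$ and
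\begin{gather}
\int r_a(s)\,d\mu(a)=\phi(s),\qquad\int v_a(s)\,d\mu(a)=\tilde\phi(s),
\label{mix1}\\
\int d\mu(a)=\frac2\pi\int_0^\iy\phi(s)\,ds,\qquad
\int\Big(a+\frac\nu a\Big)\,d\mu(a)=\nu\,\phi(0).\label{mix2}
\end{gather}
\end{lemma}

\begin{proof}
Take
\[d\mu(a)=\frac1{4!\,\pi}\,y^4e^{-y}\,
\Big(1-i\frac d{d\tau}\Big)^5\phi(\tau)\;dy\,d\tau.\]
The factor $y^4$ cancels the denominator of $\kappa^2$, so
$\int\kappa^2\,d|\mu|<\iy$. For $\xi\ge0$ we have
\[\int_0^\iy e^{-\xi y}\,y^4e^{-y}\,dy=\frac{4!}{(1+\xi)^5},\qquad
\int_{-\iy}^\iy e^{-i\xi\tau}\Big(1-i\frac d{d\tau}\Big)^5\phi(\tau)\,d\tau
=2(1+\xi)^5\hat\phi(\xi),\]
and therefore
\begin{equation}\label{laplace}
\int e^{-a\xi}\,d\mu(a)=\frac2\pi\,\hat\phi(\xi).
\end{equation}
Multiply this by $\cos\xi s$ or $\sin\xi s$ and integrate over $\xi>0$. Since
$\int y^{-1}d|\mu|<\iy$, Fubini's theorem applies, and (\ref{rv}) and Fourier
inversion give (\ref{mix1}). The first formula of (\ref{mix2}) is
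(\ref{laplace}) at $\xi=0$. Differentiating (\ref{laplace}) there gives
$\int a\,d\mu=-\frac2\pi\hat\phi\,'(0)=0$, because $\hat\phi$ is even. Finally,
(\ref{mix1}) at $s=0$ gives $\int a^{-1}d\mu=\phi(0)$.
\end{proof}

\section{Mean square estimates}

We now turn to the quantities
\[m_a=\sum_{j=1}^nr_a(s_j),\qquad\Delta_a=m_a-\sn.\]
If $\mu$ is the measure attached to $\phi$ by Lemma~\ref{mix}, then
(\ref{mix1}) and (\ref{mix2}) show that
\begin{equation}\label{Dmix}
D(\phi)=\int\Delta_a\,d\mu(a).
\end{equation}
The following identity will be used twice, with $\Phi=\overline{\Delta_a}$ and
with $\Phi=1$. We write $\pl_j=\pl/\pl s_j$.

\begin{lemma}\label{loop}
Let $f\in\mathcal S$, and let $\Phi$ be a $C^1$ function which is bounded
together with its first derivatives. Then
\[\Big\la\Phi\,(m_a^2-n+B_a)+\frac12\sum_jv_a(s_j)\,\pl_j\Phi\Big\ra_f=0,\]
where
\[B_a=\Big(a+\frac\nu a\Big)m_a+\frac12\sum_jv_a(s_j)f'(s_j).\]
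\end{lemma}

\begin{proof}
We drop the subscript $a$. As a function of $s_j$, the product
$v(s_j)\,\Phi\,e^{D(f)}\rho$ vanishes at infinity and is $O(s_j^{2\nu+2})$ at
zero, and $2\nu+2>0$. Hence
\begin{equation}\label{parts}
\sum_j\int_{(0,\iy)^n}\pl_j\big(v(s_j)\,\Phi\,e^{D(f)}\rho\big)\,
ds_1\cdots ds_n=0.
\end{equation}
To carry out the differentiation we use
\[\frac{\pl_j\rho}\rho=\frac{2\nu+1}{s_j}-2s_j
+\sum_{k\ne j}\frac{4s_j}{s_j^2-s_k^2}\]
and the identities
\[v'=2r^2-\frac ra,\qquad\frac vs=\frac ra,\qquad sv=1-ar,\qquad
\frac{s_jv(s_j)-s_kv(s_k)}{s_j^2-s_k^2}=r(s_j)\,r(s_k).\]
They give
\begin{align*}
\sum_j\Big(v'(s_j)+v(s_j)\frac{\pl_j\rho}\rho\Big)
&=2\sum_jr(s_j)^2+\frac{2\nu}a\,m-2n+2am+4\sum_{j<k}r(s_j)r(s_k)\\
&=2\Big(m^2-n+\Big(a+\frac\nu a\Big)m\Big).
\end{align*}
Since $\pl_jD(f)=f'(s_j)$, equation (\ref{parts}) is twice the asserted
identity.
\end{proof}

When $f$ is real, $E_f\Phi=\la\Phi\ra_f/\la1\ra_f$ is an average with respect to
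a probability measure. The main estimate is for these averages.

\begin{lemma}\label{square}
Suppose that $f\in\mathcal S$ is real and that $|sf'(s)|\le L$ for all $s$. Then
for all $n$ and $a$
\[\big(E_f|\Delta_a|^2\big)^{1/2}\le C\kappa(a),\]
where $C$ depends only on $\nu$ and $L$.
\end{lemma}

\begin{proof}
Again we drop the subscript. From
\[\Re r(s)=\frac{y\,(s^2+|a|^2)}{|s^2+a^2|^2}\]
we see that $R=\Re m$ is positive and that
\[\frac1{|s^2+a^2|}\le\frac{\Re r(s)}y,\qquad|v(s)|^2\le\frac{\Re r(s)}y.\]
The first inequality gives
\[|B|\le bR,\qquad\mbox{where}\quad b=(|a|^2+|\nu|+L)/y.\]
The second, together with $r'=-2rv$ and $|r|\le1/y$, gives
\[\Big|\frac12\sum_jv(s_j)\,\pl_j\overline\Delta\Big|
\le\sum_j|r(s_j)|\,|v(s_j)|^2\le\frac R{y^2}.\]

Now take $\Phi=\overline\Delta$ in Lemma~\ref{loop}. We have
$\overline\Delta\,(m^2-n)=|\Delta|^2(m+\sn)$, so taking real parts and setting
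$c=b^2+y^{-2}$ we obtain
\[E_f\big(|\Delta|^2(R+\sn)\big)\le E_f\big((b|\Delta|+y^{-2})R\big)
\le E_f\big((|\Delta|^2+c)R\big).\]
For fixed $n$ and $a$ all of these functions are bounded, so we may cancel
$E_f(|\Delta|^2R)$. This leaves
\[\sn\,E_f|\Delta|^2\le c\,E_fR\le c\,\big(\sn+E_f|\Delta|\big).\]
By Schwarz's inequality, $q=(E_f|\Delta|^2)^{1/2}$ therefore satisfies
$q^2\le c(1+q)$. Hence $q\le1+c\le C\kappa(a)$.
\end{proof}

The bound carries over to complex exponents and to all test functions in
$\mathcal S$.

\begin{lemma}\label{bounds}
Let $\phi\in\mathcal S$. Uniformly in $n$, $a$ and $0\le t\le1$,
\[\la\Delta_a\ra_{tF}=O(\kappa(a)),\qquad
\la\Delta_a^2\ra_{tF}=O(\kappa(a)^2),\qquad\la D(\phi)\ra_{tF}=O(1).\]
\end{lemma}

\begin{proof}
Let $g=\Re F$. Lemma~\ref{square} applies to all the functions $tg$ with one
value of $L$. Thus $E_{tg}|\Delta_a|^2=O(\kappa^2)$ and
$E_{tg}|\Delta_a|=O(\kappa)$, and then (\ref{Dmix}) gives
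$E_{tg}|D(\phi)|=O(1)$. The last bound, with $\phi=g$, shows that
\[\frac d{dt}\log\la1\ra_{tg}=E_{tg}D(g)=O(1).\]
Since $\la1\ra_0=1$, it follows that $\la1\ra_{tg}=O(1)$. Now
$|e^{D(tF)}|=e^{D(tg)}$, so for any bounded $\Phi$
\[|\la\Phi\ra_{tF}|\le\la1\ra_{tg}\;E_{tg}|\Phi|,\]
and the three estimates follow.
\end{proof}

\section{Completion of the proof}

Set
\[Z(t)=\la1\ra_{tF},\qquad Q=\frac1{\pi^2}\int_0^\iy\xi\,S(\xi)^2\,d\xi.\]
Then $Z(0)=1$ and $Z'(t)=\la D(F)\ra_{tF}$, and $Z(1)$ is the factor in
Lemma~\ref{heine} which is still to be found.

\begin{lemma}\label{ode}
Uniformly for $0\le t\le1$,
\[Z'(t)=\Big(tQ-\frac\nu2F(0)\Big)Z(t)+O(n^{-1/2}).\]
\end{lemma}

\begin{proof}
Take $\Phi=1$ and $f=tF$ in Lemma~\ref{loop}, and substitute
$m_a=\sn+\Delta_a$. The result is
\[\Big\la2\sn\,\Delta_a+\sn\Big(a+\frac\nu a\Big)
+\frac t2\sum_jv_a(s_j)F'(s_j)\Big\ra_{tF}
=-\Big\la\Delta_a^2+\Big(a+\frac\nu a\Big)\Delta_a\Big\ra_{tF}.\]
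By Lemma~\ref{bounds} the right side is $O(\kappa(a)^2)$. We integrate with
respect to the measure $\mu$ attached to $F$ by Lemma~\ref{mix}. For fixed $n$
the function averaged on the left is $O(\kappa(a))$ uniformly in the $s_j$, so
the integrations may be interchanged. Using (\ref{mix1}), (\ref{mix2}) and
(\ref{Dmix}) we find that
\begin{equation}\label{almost}
2\sn\,Z'(t)+\sn\,\nu F(0)\,Z(t)+\frac t2\Big\la\sum_j\psi(s_j)\Big\ra_{tF}=O(1),
\end{equation}
where $\psi=\tilde F\,F'$.

The function $\tilde F$ is odd, and it is bounded along with all its
derivatives. Since $F'$ is an odd Schwartz function, $\psi\in\mathcal S$. An
integration by parts gives $\int_0^\iy\sin(\xi s)F'(s)\,ds=-\xi S(\xi)$, and so
\[\int_0^\iy\psi(s)\,ds
=\frac2\pi\int_0^\iy S(\xi)\int_0^\iy\sin(\xi s)F'(s)\,ds\,d\xi=-2\pi Q.\]
Thus $\sum\psi(s_j)=D(\psi)-4\sn\,Q$, and by Lemma~\ref{bounds}
\[\Big\la\sum_j\psi(s_j)\Big\ra_{tF}=-4\sn\,Q\,Z(t)+O(1).\]
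Insert this in (\ref{almost}) and divide by $2\sn$.
\end{proof}

The lemma says that $Z(t)\exp\{\frac\nu2F(0)\,t-\frac12Qt^2\}$ has derivative
$O(n^{-1/2})$ on $[0,1]$. Its value at $t=0$ is $1$, and therefore
\[Z(1)=\big(1+O(n^{-1/2})\big)\,
\exp\Big\{-\frac\nu2\log U(0)+\frac1{2\pi^2}\int_0^\iy\xi\,S(\xi)^2\,d\xi\Big\}.\]
Combining this with Lemmas~\ref{heine} and~\ref{free}, we have proved

\begin{theorem}
Let $\nu>-1$. If the complex-valued function $U$ has no zeros on $[0,\iy)$ and
$U-1$ is a Schwartz function, then $\det H_n(wU)$ is given by {\rm(\ref{main})}.
\end{theorem}

We note that the argument never divides by $Z(t)$, which is why complex $U$
need no separate treatment. The restriction on $\nu$ serves only to make the
integrals converge and the boundary terms in (\ref{parts}) vanish, and for this
$\nu>-1$ is enough.

\end{document}
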